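\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Large Deviations for SPDEs with Transport Noise:\\ White Noise and Integrable Data}
\author{Claude}
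\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}

\begin{abstract}
We study large deviations in the scaling limit in which transport noise turns into viscosity, for linear transport equations on $\T^d$ and for the 2D Euler equations in vorticity form. Galeati and Luo proved a large deviation principle when the limiting noise has Cameron--Martin space of Sobolev regularity $\alpha\in(0,d/2)$, with data in $L^2$ for the transport equation and in $L^\infty$ for the Euler equations. We prove it for all $\alpha\in[0,d/2]$, which includes space-time white noise, and for all data in $L^1$, for both equations. The statement is false for every $\alpha<0$. In particular we solve their open problem on Euler equations with $L^2$ vorticity, for arbitrary weak solutions. The principle extends to all homogeneous noises with bounded, convergent covariance operators, with $L^p$ vorticity, $p>1$, in the Euler case. The main tool is a discrete maximum principle for the energy spectrum.
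\end{abstract}

\tableofcontents

\section{Introduction}

A quantity advected by an incompressible random field, white in time and oscillating rapidly in space, behaves at large scales as if it were diffusing. A precise form of this principle, due to Galeati \cite{Gal} in the linear case and to Flandoli, Galeati and Luo \cite{FGL21} for the 2D Euler equations, concerns the SPDEs
\begin{equation}\label{eq:spde}
\d f^n+V(f^n)\cdot\nabla f^n\,\d t+\sqrt{\eps_n}\circ\d W^n\cdot\nabla f^n=0
\end{equation}
on $[0,T]\times\T^d$, where $\T^d=\R^d/\Z^d$. We consider two choices of the velocity $V$:
\begin{itemize}
\item[(T)] $d\ge2$ and $V(f)=b$, a given divergence free field in $L^2_{t,x}$;
\item[(E)] $d=2$ and $V(f)=K*f$, where $K$ is the Biot--Savart kernel.
\end{itemize}
The covariance operators $Q_n$ of $W^n$ stay bounded, while their traces grow like $1/\eps_n$, in such a way that the It\^o--Stratonovich corrector equals $\Delta$. As $\eps_n\to0$, the solutions converge weakly to the solution of $\partial_tf+V(f)\cdot\nabla f=\Delta f$.

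Galeati and Luo \cite{GL} proposed that, whenever $Q_n$ converges to a bounded operator $Q$, this limit obeys a large deviation principle (LDP) governed by the skeleton equation
\begin{equation}\label{eq:skeleton}
\partial_tf+(V(f)+g)\cdot\nabla f=\Delta f,\qquad f|_{t=0}=f_0,
\end{equation}
in which the control $g=Q^{1/2}v$ costs $\frac12\|v\|_{L^2_{t,x}}^2$. They proved this for the Fourier truncations of $Q=(-\Delta)^{-\alpha}$ on divergence free fields, $0<\alpha<d/2$, with $f_0\in L^2$ in case (T) and $f_0\in L^\infty$ in case (E). Their argument excludes the white noise $\alpha=0$, and they left case (E) with $f_0\in L^2$ as an open problem. In this paper we remove both restrictions.

The obstacle at $\alpha=0$ is the following. One has to pass to the limit in the product $g^nf^n$, where $g^n$ is a random control. Equation \eqref{eq:spde} conserves the $L^2$ norm and \eqref{eq:skeleton} dissipates it, so $f^n$ is not compact in $L^2$. For $\alpha>0$ the spatial regularity of $g^n$ makes up for this. For $\alpha=0$ both factors converge only weakly, and the control might resonate with the small scales of $f^n$.

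We show that it cannot. A control of bounded cost acts effectively on $O(1/\eps_n)$ Fourier modes. It\^o's isometry shows that the non-compact part of $f^n$ has energy $O(\eps_n)$ in each mode, and this just fails to be enough. We improve the bound to $O(\eps_n/\log(1/\eps_n))$ at high frequencies. The reason is that the time-integrated energy spectrum is almost subharmonic for a Markov chain on $\Z^d$ with symmetric increments. Such a function must be close to its maximum on many more than $1/\eps_n$ sites, and since it is summable, its maximum is small.

\subsection{Structure of the noise}\label{sec:noise}

Let $\cH$ be the subspace of $L^2(\T^d;\R^d)$ formed by the divergence free fields of mean zero, and let $e_k(x)=e^{2\pi ik\cdot x}$. By a \emph{symbol} we mean a bounded family $\{q(k)\}_{k\in\Z^d}$ of nonnegative Hermitian $d\times d$ matrices such that
\[
q(0)=0,\qquad q(-k)=\overline{q(k)},\qquad q(k)k=0 .
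\]
The corresponding Fourier multipliers $Q$ are the bounded covariance operators of homogeneous, divergence free noises with zero spatial mean.

\begin{assumption}\label{ass:noise}
The numbers $\eps_n>0$ and the symbols $q_n,q$ of the operators $Q_n,Q$ satisfy:
\begin{itemize}
\item[\rm i)] $\eps_n\sum_kq_n(k)=2I_d$;
\item[\rm ii)] $\eps_n\to0$, $q_n(k)\le I_d$ and $q_n(k)\to q(k)$ for every $k$.
\end{itemize}
\end{assumption}

Any uniform bound $Q_n\le\Lambda$ reduces to the one in ii) on replacing $(\eps_n,Q_n)$ by $(\Lambda\eps_n,Q_n/\Lambda)$. Let $\{\mathsf e_j\}$ be a real Fourier basis of $\cH$ and let $B^j$ be independent real Brownian motions. We set
\[
W^n=\sum_j\sigma^n_jB^j,\qquad\sigma^n_j=Q_n^{1/2}\mathsf e_j,\qquad
\sum_j\sigma_j^n(x)\otimes\sigma_j^n(y)=C_n(x-y):=\sum_kq_n(k)e_k(x-y).
\]
Condition i) says that $\eps_nC_n(0)=2I_d$, so that the It\^o form of \eqref{eq:spde} has $\Delta f^n\,\d t$ on the right-hand side.

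The noise of \cite{GL} is the following. With $\Pi_k$ the orthogonal projection onto $k^\perp$, let
\begin{equation}\label{eq:model}
q_n(k)=|k|^{-2\alpha}\,\one_{0<|k|\le n}\,\Pi_k,\qquad
\eps_n=\frac{2d}{d-1}\Big(\sum_{0<|k|\le n}|k|^{-2\alpha}\Big)^{-1}.
\end{equation}
(The constant is dictated by i). It is twice the one in \cite{GL}, which is a matter of how complex Brownian motions are normalized.) This noise satisfies i) for every $\alpha\in\R$, and it satisfies ii) exactly when $0\le\alpha\le d/2$. We denote its limit covariance by $Q^\alpha$ and put $\|g\|_{\cH^\alpha}^2=\sum_{k\neq0}|k|^{2\alpha}|\hat g(k)|^2$. For $\alpha>d/2$ there is no small noise limit, because $\eps_n\not\to0$.

\subsection{Main results}

Fix $\gamma>d/2$, so that $L^1\subset H^{-\gamma}$, and set $\cX=C([0,T];H^{-\gamma})$. For integrable data the product $V(f)f$ need not be defined, so we formulate \eqref{eq:spde} through the truncations $T_R(x)=\max(-R,\min(x,R))$.

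\begin{definition}\label{def:admissible}
Let $f_0\in L^1$. An \emph{admissible solution} of \eqref{eq:spde} with datum $f_0$ is an adapted process $f$ with paths in $\cX$, on some stochastic basis $(\Omega,\F,(\F_t),\P)$ for which the $B^j$ are Brownian motions, with the following property. For every integer $R\ge0$ there is an adapted process $\phi^R$ with paths in $\cX$ such that, almost surely, for all $t$,
\begin{equation}\label{eq:adm1}
\|\phi^R_t\|_{L^\infty}\le R,\qquad\|f_t-\phi^R_t\|_{L^1}\le\|f_0-T_Rf_0\|_{L^1},
\end{equation}
and $\phi=\phi^R$ satisfies $\phi_0=T_Rf_0$ and, for every $\varphi\in C^\infty$,
\begin{equation}\label{eq:adm2}
\<\phi_t,\varphi\>=\<\phi_0,\varphi\>+\int_0^t\<\phi_s,V(f)_s\cdot\nabla\varphi+\Delta\varphi\>\,\d s+\sqrt{\eps_n}\int_0^t\<\phi_s\nabla\varphi,\d W^n_s\>.
\end{equation}
\end{definition}

Solutions transported by a measure preserving flow are admissible, with $\phi^R=T_Rf$. This includes those in Theorems 1.1 and 1.3 of \cite{GL}. Admissible solutions always exist (Proposition \ref{prop:existence}). We assume neither that they are unique nor that they are probabilistically strong, and the basis may depend on $n$.

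\begin{definition}\label{def:skeleton}
Let $f_0\in L^1$ and let $g\in L^1_{t,x}$ be divergence free. A \emph{solution of \eqref{eq:skeleton}} is a path $f\in\cX$ which is bounded on $[\tau,T]\times\T^d$ for every $\tau>0$, satisfies the equation in distributions on $(0,T)\times\T^d$, and has $\|f_t-f_0\|_{L^1}\to0$ as $t\to0$.
\end{definition}

With $\inf\emptyset=\infty$, the rate function is
\begin{equation}\label{eq:rate}
I_{f_0}(f)=\inf\Big\{\tfrac12\|v\|_{L^2_{t,x}}^2:\ v\in L^2_t\cH,\ f\text{ solves \eqref{eq:skeleton} with }g=Q^{1/2}v\Big\}.
\end{equation}
For the noise \eqref{eq:model} it takes the form found in \cite{GL}:
\begin{equation}\label{eq:rate-alpha}
I^\alpha_{f_0}(f)=\inf\Big\{\frac12\int_0^T\|g_t\|_{\cH^\alpha}^2\,\d t:\ g\in L^1_{t,x},\ \nabla\cdot g=0,\ \hat g(0)=0,\ f\text{ solves \eqref{eq:skeleton}}\Big\}.
\end{equation}
We say that $\{f^n\}$ satisfies the LDP with rate function $I$ if the sets $\{I\le c\}$ are compact and, for all closed sets $A$ and open sets $O$,
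\[
\limsup_{n\to\infty}\eps_n\log\P(f^n\in A)\le-\inf_AI,\qquad
\liminf_{n\to\infty}\eps_n\log\P(f^n\in O)\ge-\inf_OI .
\]
These are called the upper and the lower bound.

\subsubsection{Stochastic transport equations}

\begin{theorem}\label{thm:transport}
Consider case {\rm(T)} under Assumption \ref{ass:noise}. Let $f^n_0\rightharpoonup f_0$ weakly in $L^1$ and let $f^n$ be any admissible solutions with data $f^n_0$. Then $\{f^n\}$ satisfies the LDP in $\cX$ with rate function $I_{f_0}$. In particular, for the noise \eqref{eq:model} the LDP holds with rate function $I^\alpha_{f_0}$ for every $\alpha\in[0,d/2]$.
\end{theorem}

Theorem 1.1 of \cite{GL} is the case of the noise \eqref{eq:model} with $0<\alpha<d/2$, $f_0\in L^2$ and $b$ in the Krylov--R\"ockner class. Its stronger topology is recovered as follows.

\begin{remark}\label{rem:topology}
Suppose that $\sup_t\|f^n_t\|_{L^2}\le M$ almost surely, with $M$ independent of $n$. Then an LDP in $\cX$ gives the LDP in $C([0,T];H^{-\delta})$ for every $\delta>0$. Indeed, the set $\{\sup_t\|f_t\|_{L^2}\le M\}$ is closed in both spaces, the two topologies agree on it, and the lower bound forces the rate function to be infinite outside it.
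\end{remark}

\subsubsection{Stochastic 2D Euler equations}

In case (E) we write $\xi$ in place of $f$.

\begin{theorem}\label{thm:euler}
Consider case {\rm(E)} under Assumption \ref{ass:noise}. Let $\xi^n_0\rightharpoonup\xi_0$ weakly in $L^1$ and let $\xi^n$ be any admissible solutions with data $\xi_0^n$. Then $I_{\xi_0}$ has compact level sets in $\cX$ and the upper bound holds. The full LDP holds under any one of the following conditions:
\begin{itemize}
\item[\rm a)] $\xi_0\in L^p$ for some $p>1$;
\item[\rm b)] $Q\le CQ^1$ for some $C<\infty$;
\item[\rm c)] $Q\ge cQ^\alpha$ for some $c>0$ and $\alpha\in[0,1)$.
\end{itemize}
In particular, for the noise \eqref{eq:model} the LDP holds with rate function $I^\alpha_{\xi_0}$ for every $\alpha\in[0,1]$ and every $\xi_0\in L^1$.
\end{theorem}

For vorticity in $L^2$ and noise with finitely many modes, admissibility is automatic. This answers the question raised after Theorem 1.3 in \cite{GL}.

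\begin{corollary}\label{cor:L2}
Let Assumption \ref{ass:noise} hold with each $q_n$ finitely supported, as for \eqref{eq:model} with $\alpha\in[0,1]$, and let $\xi_0\in L^2(\T^2)$. Let $\xi^n$ be any weak solutions in case {\rm(E)} with datum $\xi_0$, that is, adapted processes with paths in $\cX\cap L^\infty_tL^2_x$ satisfying \eqref{eq:adm2} with $\phi=f=\xi^n$. Then, for every $\delta>0$, $\{\xi^n\}$ satisfies the LDP in $C([0,T];H^{-\delta})$ with rate function $I_{\xi_0}$.
\end{corollary}

\subsubsection{Optimality of the range}

For $\alpha<0$ we still have $\eps_n\to0$ in \eqref{eq:model}, and formula \eqref{eq:rate-alpha} still makes sense. A non-uniqueness theorem of Moerschell and Sorella \cite{MS} implies that it is then the wrong formula.

\begin{theorem}\label{thm:sharp}
Consider the noise \eqref{eq:model} with $\alpha<0$, in case {\rm(T)} or {\rm(E)}. For every $f_0\in L^1$ there is an open set $O\subset\cX$ with $\inf_OI^\alpha_{f_0}<\infty$ such that $\P(f^n\in O)=0$ for all $n$ and all admissible solutions with datum $f_0$. Hence the LDP with rate function $I^\alpha_{f_0}$ fails.
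\end{theorem}

Thus, among the values $\alpha\le d/2$ which give a small noise limit, the LDP with rate function \eqref{eq:rate-alpha} holds if and only if $\alpha\ge0$.

\subsection{Relations with the existing literature}

\textit{Scaling limits and their large deviations.}
Rates of convergence for \eqref{eq:spde} were obtained in \cite{FGL24} from the mild formulation, which we also use, and in \cite{LXZ} for $L^p$ data with $p<2$. Liu and Luo \cite{LL} adapted the LDP of \cite{GL} to a hyperviscous, globally modified 3D Navier--Stokes system, again for $0<\alpha<d/2$. The LDP of \cite{CLP} concerns a different regime, in which a fixed rough noise is switched off. We know of no earlier LDP for the scaling limit of \eqref{eq:spde} with white limiting noise, or with unbounded vorticity. The use of linearity to pass from bounded to unbounded data appears in \cite{GL} for case (T). Definition \ref{def:admissible} makes it available in case (E), by freezing the velocity.

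\textit{Large deviations without uniqueness.}
The weak convergence method used in \cite{GL} requires solutions to be functionals of the noise. We use changes of measure and relative entropy instead, as has been done for conservation laws \cite{Mar} and for weak solutions of the Landau--Lifshitz--Navier--Stokes equations \cite{GHW}. Lemma \ref{lem:girsanov} and its proof are a special case of L\'eonard's approach to Girsanov theory \cite{Leo}. The role of $L^2$ controls in conservative SPDEs whose noise becomes white is analysed in \cite{FG}, where, unlike here, the SPDE is parabolic.

\textit{Energy spectra.}
For a passive scalar without drift, the mean energy spectrum obeys a closed equation, going back to Kraichnan \cite{Kra}. Its lattice form is used in \cite{LTZ} to prove mixing and in \cite{Row} to prove anomalous regularization. The kernel $\kappa$ of Section \ref{sec:spectrum} is the jump chain of that equation. In our setting the equation does not close, because of the random control, and the support of the noise has no prescribed geometry. Lemma \ref{lem:max} handles both difficulties. It is related in spirit to the Kolmogorov--Rogozin--Kesten inequality for sums of independent variables \cite{Kes}.

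\textit{Advection-diffusion with rough drift.}
Bounded solutions are unique for divergence free drifts in $L^2_{t,x}$, see \cite{GL,BCC}, and this exponent is sharp \cite{MS}. We need a slightly larger class of drifts, which we treat by a commutator argument in the manner of DiPerna and Lions \cite{DL}. Our uniqueness proof for the nonlinear skeleton equation relies on Nash's smoothing estimate \cite{Nash} and, for $L^1$ data, on the weighted norms used by Ben-Artzi and Brezis \cite{BA,Bre} when $g=0$.

\subsection{Notations and conventions}

We write $L^q_tE$ for $L^q(0,T;E)$ and $L^p_{t,x}$ for $L^p([0,T]\times\T^d)$. The pairing $\<\cdot,\cdot\>$ is bilinear, $\hat f(k)=\<f,e_{-k}\>$, $\Z^d_0=\Z^d\setminus\{0\}$ and $P_t=e^{t\Delta}$. The symbol $\lesssim$ hides a multiplicative constant, never depending on $n$. For divergence free $h$ we read $h\cdot\nabla f$ as $\nabla\cdot(hf)$, and bounded solutions are always taken weakly-$*$ continuous in time. We fix mollifiers $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$, where $\rho$ is supported in the unit ball and is the convolution square of a smooth even probability density. We use the following standard facts on the Biot--Savart kernel: $|K(x)|\lesssim|x|^{-1}$, $|\nabla K(x)|\lesssim|x|^{-2}$, and
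\begin{equation}\label{eq:BS}
\|K*\omega\|_{L^{2p/(2-p)}}\lesssim\|\omega\|_{L^p}\quad(1<p<2),\qquad
\|K*\omega\|_{L^\infty}^2\lesssim\|\omega\|_{L^1}\|\omega\|_{L^\infty}.
\end{equation}
In case (E) we set $b=0$.

\medskip

\noindent\textbf{Structure of the paper.}
Section \ref{sec:skeleton} is deterministic and treats the skeleton equation. Section \ref{sec:spectrum} proves the estimate on the energy spectrum. The main results are proved in Section \ref{sec:ldp}, which ends with the questions that remain open. Appendix \ref{app} contains two results on admissible solutions.

\section{The Skeleton Equation and the Rate Function}\label{sec:skeleton}

We first solve the linear equation with a given drift, then prove uniqueness in case (E), and finally show that approximate solutions of \eqref{eq:skeleton} converge to solutions.

\subsection{Linear equations}

Let $\cD$ be the class of fields $h=g+K*\omega$ with $g\in L^2_{t,x}$ divergence free and $\omega\in L^\infty_tL^1_x$. The second term is allowed only when $d=2$.

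\begin{lemma}\label{lem:linear}
For $h\in\cD$ and $\phi_0\in L^\infty$, the equation $\partial_t\phi+h\cdot\nabla\phi=\Delta\phi$ has a unique bounded weak solution $\phi_t=S^h_t\phi_0$. For $1\le p\le r\le\infty$ it satisfies
\begin{gather}
\|\phi_t\|_{L^p}\le\|\phi_0\|_{L^p},\qquad
\|\phi_t\|_{L^r}\le C_{d,T}\,t^{-\frac d2(\frac1p-\frac1r)}\|\phi_0\|_{L^p},\label{eq:nash}\\
2\int_0^T\|\nabla\phi_t\|_{L^2}^2\,\d t\le\|\phi_0\|_{L^2}^2.\label{eq:energy}
\end{gather}
In particular $S^h_t$ extends to $L^1$. If $f_0\in L^p$ with $1\le p<\infty$, then
\begin{equation}\label{eq:small-time}
\|S^h_tf_0-f_0\|_{L^p}+t^{d/2}\|S^h_tf_0\|_{L^\infty}\to0\qquad\text{as }t\to0.
\end{equation}
\end{lemma}

\begin{proof}
For smooth divergence free $h$ the estimates are classical. The second bound in \eqref{eq:nash} is Nash's \cite{Nash}. Its proof uses only the energy identity and the $L^1$ contraction for the equation and its adjoint, so the constant does not depend on $h$. Mollifying $h$ and taking a weak-$*$ limit, we get a bounded solution satisfying \eqref{eq:nash} and \eqref{eq:energy}. This step only needs $h\in L^1_{t,x}$.

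For uniqueness, let $\phi$ be a bounded solution with $\phi_0=0$. Fix $t$ and $\chi\in C^\infty$. By the existence part and time reversal, there is a solution $\psi\in L^\infty_{t,x}\cap L^2_tH^1$ of $\partial_s\psi+h\cdot\nabla\psi+\Delta\psi=0$ on $[0,t]$ with $\psi_t=\chi$. When we differentiate $\<\rho_\delta*\phi_s,\psi_s\>$ the Laplacians cancel, and we obtain
\[
\<\rho_\delta*\phi_t,\chi\>=\int_0^t\!\!\iint\nabla\rho_\delta(x-y)\cdot\big(h_s(x)-h_s(y)\big)\,\phi_s(x)\big(\psi_s(y)-\psi_s(x)\big)\,\d x\,\d y\,\d s .
\]
The term containing $\psi_s(x)$ could be inserted because its integral in $y$ vanishes, $h$ being divergence free. With $D_zu=u(\cdot+z)-u$, it follows that
\[
|\<\rho_\delta*\phi_t,\chi\>|\lesssim\|\phi\|_{L^\infty_{t,x}}\sup_{0<|z|\le\delta}J_h(z),\qquad
J_h(z):=\frac1{|z|}\int_0^t\!\!\int|D_zh|\,|D_z\psi|\,\d x\,\d s .
\]
We have $J_g(z)\le\|D_zg\|_{L^2_{t,x}}\|\nabla\psi\|_{L^2_{t,x}}\to0$ as $z\to0$. Next, the restriction of $D_zK$ to $\{|x|\le2|z|\}$ has $L^1$ norm $\lesssim|z|$. Its restriction to the complement is $\lesssim|z||x|^{-2}$, and so has $L^2$ norm $\lesssim1$. By Young's inequality,
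\[
J_{K*\omega}(z)\lesssim\|\omega\|_{L^2_tL^1_x}\big(\|\psi\|_{L^\infty_{t,x}}+\|\nabla\psi\|_{L^2_{t,x}}\big).
\]
We can make $\|\omega\|_{L^2_tL^1_x}$ as small as we wish by moving $K*T_R\omega$ into $g$. Hence $J_h(z)\to0$, and $\phi_t=0$.

For bounded $f_0$, weak continuity and $\|S^h_tf_0\|_{L^2}\le\|f_0\|_{L^2}$ give $S^h_tf_0\to f_0$ in $L^2$, and \eqref{eq:small-time} follows. The general case follows by density and \eqref{eq:nash}.
\end{proof}

The lemma applies equally from any positive starting time.

\begin{lemma}\label{lem:fixed-point}
Let $f_0\in L^1$ and $g\in L^2_t\cH$. Then $f$ solves \eqref{eq:skeleton} if and only if $f\in L^\infty_tL^1_x$ and $f=S^hf_0$ with $h=V(f)+g$. In case {\rm(T)} there is therefore exactly one solution.
\end{lemma}

\begin{proof}
Under either condition $f\in L^\infty_tL^1_x$, so $h\in\cD$. By \eqref{eq:nash}, $S^hT_Rf_0$ converges to $S^hf_0$ in $L^1$ uniformly on $[0,T]$, and in $L^\infty$ uniformly on each $[\tau,T]$. With \eqref{eq:small-time}, this shows that $S^hf_0$ solves the linear equation in the class of Definition \ref{def:skeleton}. Conversely, if $f$ solves \eqref{eq:skeleton}, then $f-S^hf_0$ is a bounded solution of the linear equation on $[\tau,T]$. Hence $\|f_t-S^h_tf_0\|_{L^1}\le\|f_\tau-S^h_\tau f_0\|_{L^1}$, which tends to $0$ with $\tau$.
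\end{proof}

In particular, solutions lie in $L^\infty_tL^2_x\cap L^2_tH^1$ if $f_0\in L^2$ and are bounded if $f_0\in L^\infty$. They are thus the solutions used in \cite{GL} for the data considered there.

\subsection{Uniqueness for the vorticity equation}

\begin{proposition}\label{prop:uniqueness}
In case {\rm(E)}, let $\xi_0\in L^1$ and $g\in L^2_t\cH$. Equation \eqref{eq:skeleton} has at most one solution if
\begin{itemize}
\item[\rm a)] $\xi_0\in L^p$ for some $p>1$, or
\item[\rm b)] $g\in L^2(0,t_0;H^1)$ for some $t_0>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi^1,\xi^2$ be solutions and $\zeta=\xi^1-\xi^2$. By Lemma \ref{lem:fixed-point}, both obey \eqref{eq:nash} and \eqref{eq:small-time}. On each $[\tau,T]$ they belong to $L^\infty_{t,x}\cap L^2_tH^1\cap H^1_tH^{-1}$, by \eqref{eq:energy} and the equation. This justifies the chain and product rules used below on such intervals.

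a) We may take $p<2$. We have
\[
\partial_t\zeta+(g+K*\xi^1)\cdot\nabla\zeta-\Delta\zeta=-(K*\zeta)\cdot\nabla\xi^2 .
\]
Test with $\beta'(\zeta)$, where $\beta(x)=(x^2+\mu^2)^{p/2}$. The transport term vanishes and the diffusion has a favourable sign. Letting $\mu\to0$ and using H\"older's inequality and \eqref{eq:BS}, we get
\[
\|\zeta_t\|_{L^p}^p-\|\zeta_\tau\|_{L^p}^p
\le p\int_\tau^t\|\zeta_s\|_{L^p}^{p-1}\|K*\zeta_s\|_{L^{2p/(2-p)}}\|\nabla\xi^2_s\|_{L^2}\,\d s
\lesssim\int_\tau^t\|\zeta_s\|_{L^p}^p\|\nabla\xi^2_s\|_{L^2}\,\d s .
\]
By \eqref{eq:energy} started at time $t\le T/2$, and by \eqref{eq:nash},
\[
\int_t^{2t}\|\nabla\xi^2_s\|_{L^2}\,\d s\le t^{1/2}\|\xi^2_t\|_{L^2}\lesssim t^{1-1/p}\|\xi_0\|_{L^p}.
\]
Summing over dyadic intervals gives $\nabla\xi^2\in L^1_tL^2_x$. Gronwall's lemma yields $\|\zeta_t\|_{L^p}\lesssim\|\zeta_\tau\|_{L^p}$ uniformly in $\tau$, and $\|\zeta_\tau\|_{L^p}\to0$ by \eqref{eq:small-time}.

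b) We first claim that, for a divergence free $u\in L^2_tH^1$ and smooth $\chi$,
\begin{equation}\label{eq:gradient}
\|\nabla S^u_t\chi\|_{L^4}\lesssim t^{-1/2}\|\chi\|_{L^4},
\end{equation}
with a constant depending only on $T$ and $\|\nabla u\|_{L^2_{t,x}}$. It is enough to consider smooth $u$. Let $\psi=S^u\chi$, $Y=\int|\nabla\psi|^4$ and $D=\int|\nabla\psi|^2|\nabla^2\psi|^2$. Differentiating the equation and applying Ladyzhenskaya's inequality to $|\nabla\psi|^2$, we find
\[
\tfrac14Y'+D\le\int|\nabla u|\,|\nabla\psi|^4\lesssim\|\nabla u\|_{L^2}Y^{1/2}(Y+D)^{1/2}.
\]
An integration by parts gives $Y\lesssim\|\psi\|_{L^4}Y^{1/4}D^{1/2}$. Therefore
\[
Y'\le C(1+\|\nabla u\|_{L^2}^2)Y-c\,\|\chi\|_{L^4}^{-2}Y^{3/2},
\]
which implies $Y\lesssim t^{-2}\|\chi\|_{L^4}^4$, as claimed.

Now write $\partial_t\zeta+g\cdot\nabla\zeta-\Delta\zeta=-\nabla\cdot F$ with $F=(K*\zeta)\xi^2+(K*\xi^1)\zeta$. For $t\le t_0$, let $\psi$ be the bounded backward solution with drift $g$ and $\psi_t=\chi$. Then $\<\zeta_t,\chi\>=\<\zeta_\tau,\psi_\tau\>+\int_\tau^t\<F_s,\nabla\psi_s\>\,\d s$, and the first term on the right vanishes as $\tau\to0$. By \eqref{eq:gradient}, reversed in time,
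\[
\|\zeta_t\|_{L^{4/3}}\lesssim\int_0^t(t-s)^{-1/2}\|F_s\|_{L^{4/3}}\,\d s .
\]
By \eqref{eq:BS} and \eqref{eq:small-time},
\[
\|F_s\|_{L^{4/3}}\lesssim\big(\|\xi^2_s\|_{L^2}+\|K*\xi^1_s\|_{L^\infty}\big)\|\zeta_s\|_{L^{4/3}}=o(s^{-1/2})\,\|\zeta_s\|_{L^{4/3}}\qquad(s\to0).
\]
The quantity $X(t)=\sup_{0<s\le t}s^{1/4}\|\zeta_s\|_{L^{4/3}}$ is finite by \eqref{eq:nash}, and $t^{1/4}\int_0^t(t-s)^{-1/2}s^{-3/4}\,\d s$ is a finite constant. Hence $X(t)\le o(1)X(t)$, and $\zeta=0$ on some interval $[0,t_1]$. At time $t_1$ the solutions are bounded, so part a) applies from then on.
\end{proof}

\subsection{Compactness of approximate solutions}

Given a datum $\phi_0$ and a flux $F$, define
\begin{equation}\label{eq:y}
y_t=P_t\phi_0-\int_0^tP_{t-s}\nabla\cdot F_s\,\d s,\quad\text{that is,}\quad
\hat y_t(k)=e^{-\lambda_kt}\hat\phi_0(k)+\int_0^te^{-\lambda_k(t-s)}\<F_s,\nabla e_{-k}\>\,\d s,
\end{equation}
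where $\lambda_k=4\pi^2|k|^2$. For $k\ne0$, Young's inequality in time gives $\|\hat y(k)\|_{L^2_t}\lesssim|k|^{-1}(|\hat\phi_0(k)|+\|\hat F(k)\|_{L^2_t})$. Hence
\begin{equation}\label{eq:y-bound}
\|y\|_{L^2_tH^{1/2}}\lesssim\|\phi_0\|_{L^2}+\|F\|_{L^2_tH^{-1/2}} .
\end{equation}
For $d=2$ we have $K\in L^{4/3}$ and $L^{4/3}\subset H^{-1/2}$. So in both cases (T) and (E),
\begin{equation}\label{eq:flux}
\|(V(f)+g)\phi\|_{L^2_tH^{-1/2}}\lesssim\|\phi\|_{L^\infty_{t,x}}\big(\|b\|_{L^2_{t,x}}+\|f\|_{L^\infty_tL^1_x}+\|g\|_{L^2_{t,x}}\big).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $g^n\rightharpoonup g$ in $L^2_t\cH$. For integers $R\ge0$, let $f^n,\phi^{n,R}\in\cX$ satisfy $f^n_0\rightharpoonup f_0$ in $L^1$ and
\[
\sup_t\|\phi^{n,R}_t\|_{L^\infty}\le R,\qquad\sup_t\|f^n_t-\phi^{n,R}_t\|_{L^1}\le\eta_R,\qquad\text{where }\lim_{R\to\infty}\eta_R=0 .
\]
Let $y^{n,R}$ be given by \eqref{eq:y} with datum $\phi_0^{n,R}$ and flux $(V(f^n)+g^n)\phi^{n,R}$, and set $Z^{n,R}=\phi^{n,R}-y^{n,R}$. Assume that, for all $R$ and $k$,
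\begin{equation}\label{eq:defect}
\sup_t|\hat Z^{n,R}_t(k)|+\int_0^T|\<Z^{n,R}_t\nabla e_{-k},g^n_t\>|\,\d t\to0\qquad\text{as }n\to\infty.
\end{equation}
Then a subsequence of $f^n$ converges in $\cX$ to a solution of \eqref{eq:skeleton} with control $g$ and datum $f_0$.
\end{lemma}

\begin{proof}
The $f^n$ are bounded in $L^\infty_tL^1_x$. By \eqref{eq:y}--\eqref{eq:flux}, for fixed $R$ the $y^{n,R}$ are bounded in $L^2_tH^{1/2}$, and each Fourier coefficient is bounded in $H^1(0,T)$. Along a diagonal subsequence, $\hat y^{n,R}(k)$ converges uniformly in time for all $R$ and $k$. By \eqref{eq:defect}, $\hat\phi^{n,R}(k)$ has the same limit. So there are $\phi^R$ with $|\phi^R|\le R$ such that
\[
\phi^{n,R}\to\phi^R\ \text{ in $\cX$ and weakly-$*$ in }L^\infty_{t,x},\qquad y^{n,R}\to\phi^R\ \text{ strongly in }L^2_{t,x}.
\]
Since $\eta_R\to0$, the sequence $f^n$ is Cauchy in $\cX$; call its limit $f$. Lower semicontinuity gives $\|\phi^R_t-\phi^{R'}_t\|_{L^1}\le\eta_R+\eta_{R'}$. Thus $\phi^R_t$ converges in $L^1$, uniformly in $t$, and the limit must be $f_t$. In case (E), approximating $K$ in $L^1$ by smooth kernels shows that $V(f^n)\to V(f)$ in $L^1_{t,x}$. In case (T) this is trivial.

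The flux term in \eqref{eq:y} equals
\[
\<\phi^{n,R}\nabla e_{-k},V(f^n)\>+\<y^{n,R}\nabla e_{-k},g^n\>+\<Z^{n,R}\nabla e_{-k},g^n\>.
\]
Each of the first two terms pairs a weakly convergent factor with a strongly convergent one, and the third tends to zero by \eqref{eq:defect}. The sum therefore converges weakly in $L^1(0,T)$ to $\<\phi^R\nabla e_{-k},h\>$, where $h=V(f)+g\in\cD$. Hence $\phi^R$ is a bounded solution of the linear equation, and $\phi^R=S^h\phi^R_0$ by Lemma \ref{lem:linear}. Letting $R\to\infty$ gives $f=S^hf_0$, and Lemma \ref{lem:fixed-point} applies.
\end{proof}

\begin{corollary}\label{cor:good}
For every $f_0\in L^1$, the function $I_{f_0}$ has compact level sets in $\cX$.
\end{corollary}

\begin{proof}
Let $I_{f_0}(f^n)\le c$, and choose $v^n$ in \eqref{eq:rate} with $\frac12\|v^n\|^2_{L^2_{t,x}}\le c+1/n$. Along a subsequence $v^n\rightharpoonup v$, with $\frac12\|v\|_{L^2_{t,x}}^2\le c$. Apply Lemma \ref{lem:compact} to $g^n=Q^{1/2}v^n$ and $\phi^{n,R}=S^{V(f^n)+g^n}T_Rf_0$, for which $Z^{n,R}=0$.
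\end{proof}

\section{The Energy Spectrum}\label{sec:spectrum}

This section provides the estimate needed to check \eqref{eq:defect} for the controlled SPDE. We fix $n$ and drop it from the notation. Thus $\eps\in(0,1/2]$, and $q$ is a symbol with $q(k)\le I_d$ and $\eps\sum_kq(k)=2I_d$, with operator $Q$ and noise $W$.

\subsection{A discrete maximum principle}

For $k\in\Z^d_0$ and $l\in\Z^d$ set
\[
\kappa(k,l)=\frac\eps2\,\frac{k\cdot q(l-k)k}{|k|^2},\qquad\cP w(k)=\sum_l\kappa(k,l)w(l).
\]
We have $\kappa\ge0$, $\sum_l\kappa(k,l)=1$ and $\kappa(k,0)=\kappa(k,k)=0$, so $\cP$ is a Markov operator on $\Z^d_0$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa(k,k+j)=\kappa(k,k-j),\qquad
\kappa(k,l)\le\frac\eps2\min\Big\{1,\frac{|l|^2}{|k|^2}\Big\},\qquad
\sum_k\kappa(k,l)\le d .
\end{equation}
The first property holds because $k\cdot q(j)k$ is real and $q(-j)=\overline{q(j)}$. The second holds because $q(l-k)$ annihilates $l-k$, so that $k\cdot q(l-k)k=l\cdot q(l-k)l$. The third follows from $\kappa(k,l)\le\frac\eps2\operatorname{tr}q(l-k)$. Finally, Parseval's identity gives, for $\phi\in L^2$,
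\begin{equation}\label{eq:parseval}
\eps\,\|Q^{1/2}(\phi\nabla e_{-k})\|_{L^2}^2=2\lambda_k\sum_l\kappa(k,l)\,|\hat\phi(l)|^2 .
\end{equation}

\begin{lemma}\label{lem:max}
Let $w:\Z^d_0\to[0,\infty)$ be summable and satisfy $w\le\cP w+\delta\eps$ for some $\delta>0$. Then, for every integer $r\ge1$,
\[
\sup_kw(k)\le\eps\max\Big\{2\cdot5^r\delta,\ \frac4r\sum_kw(k)\Big\}.
\]
\end{lemma}

\begin{proof}
Write $\max w=m\eps$ and suppose that $m>2\cdot5^r\delta$. For $0\le i\le r$ let
\[
A_i=\big\{k:\ w(k)\ge m\eps-(5^i-1)\delta\eps\big\}.
\]
These sets are nonempty and increasing. They are finite, because $w\ge m\eps/2$ on $A_r$. Fix $i<r$ and choose a point $k\in A_i$ of largest Euclidean norm.

For $j\ne0$, at least one of $k+j$ and $k-j$ has norm greater than $|k|$, and so lies outside $A_i$. By the symmetry in \eqref{eq:kappa}, $\sum_{l\in A_i}\kappa(k,l)\le1/2$. On the other hand,
\[
\sum_l\kappa(k,l)\big(m\eps-w(l)\big)=m\eps-\cP w(k)\le m\eps-w(k)+\delta\eps\le5^i\delta\eps .
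\]
All terms on the left are nonnegative, so Markov's inequality gives
\[
\sum_{l\notin A_{i+1}}\kappa(k,l)\le\frac{5^i}{5^{i+1}-1}\le\frac14 .
\]
Thus $\kappa(k,\cdot)$ gives mass at least $1/4$ to $A_{i+1}\setminus A_i$. As $\kappa\le\eps/2$, this set has at least $1/(2\eps)$ points. Therefore $A_r$ has at least $r/(2\eps)$ points, and $\sum w\ge mr/4$.
\end{proof}

\subsection{Estimates on the stochastic convolution}

\begin{proposition}\label{prop:key}
Let $\phi$ and $F$ be progressively measurable processes which satisfy, in the weak It\^o sense,
\[
\d\phi=(\Delta\phi-\nabla\cdot F)\,\d t-\sqrt\eps\,\nabla\cdot(\phi\,\d W),
\]
and suppose that $\E\big[\|\phi_0\|_{L^2}^2+\|\phi\|_{L^2_{t,x}}^2+\|F\|_{L^2_tH^{-1/2}}^2\big]\le M$. Let $y$ be given by \eqref{eq:y} and let $Z=\phi-y$. Then, for every $k\in\Z^d$,
\begin{equation}\label{eq:key}
\E\sup_t|\hat Z_t(k)|^2\lesssim M|k|^2\eps,\qquad
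\E\int_0^T\|Q^{1/2}(Z_t\nabla e_{-k})\|_{L^2}^2\,\d t\lesssim\frac{M|k|^2}{\log(1/\eps)},
\end{equation}
with constants depending only on $d$ and $T$.
\end{proposition}

\begin{proof}
For $k=0$ both quantities vanish. For $k\neq0$ we have
\[
\hat Z_t(k)=\int_0^te^{-\lambda_k(t-s)}\,\d N_s,\qquad N_t=\sqrt\eps\int_0^t\<\phi_s\nabla e_{-k},\d W_s\>.
\]
An integration by parts shows that $\sup_t|\hat Z_t(k)|\le2\sup_t|N_t|$. The first bound follows from Doob's inequality and $Q\le1$.

For the second, define on $\Z^d_0$ the spectra
\[
a(k)=\E\int_0^T|\hat\phi_t(k)|^2\,\d t,\qquad
z(k)=\E\int_0^T|\hat Z_t(k)|^2\,\d t,\qquad
\upsilon(k)=\E\int_0^T|\hat y_t(k)|^2\,\d t,
\]
and put $w=\cP a$. By It\^o's isometry and \eqref{eq:parseval},
\[
\E|\hat Z_t(k)|^2=\int_0^t2\lambda_ke^{-2\lambda_k(t-s)}\sum_l\kappa(k,l)\,\E|\hat\phi_s(l)|^2\,\d s .
\]
Integrating in $t$, and using \eqref{eq:kappa} and $\sum a\le M$, we obtain
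\begin{equation}\label{eq:w}
z\le w\le M\eps/2,\qquad\sum_kw(k)\le dM .
\end{equation}

We now show that $w$ is almost subharmonic at high frequencies. The triangle inequality gives $\sqrt a\le\sqrt z+\sqrt\upsilon$. Where $a\ge z$, it follows that $a-z\le\sqrt\upsilon(\sqrt a+\sqrt z)\le2\sqrt{a\upsilon}$. Hence $a\le w+e$ everywhere, with $e=2\sqrt{a\upsilon}$. By the Cauchy--Schwarz inequality and \eqref{eq:y-bound},
\[
\sum_l|l|^{1/2}e(l)\le2\Big(\sum_la(l)\Big)^{1/2}\Big(\sum_l|l|\,\upsilon(l)\Big)^{1/2}\lesssim M .
\]
By \eqref{eq:kappa}, $\kappa(k,l)\le\eps\,|l|^{1/2}|k|^{-1/2}$. Applying $\cP$ to $a\le w+e$, we find
\begin{equation}\label{eq:subharmonic}
w(k)\le\cP w(k)+CM\eps\,|k|^{-1/2}.
\end{equation}
Let $L=\eps^{-1/(2d)}$ and $\tilde w=w\one_{|k|\ge L}$. By \eqref{eq:kappa} and \eqref{eq:w},
\begin{equation}\label{eq:low}
0\le\cP(w-\tilde w)\lesssim M\eps^2L^d=M\eps^{3/2}.
\end{equation}
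Together, \eqref{eq:subharmonic} and \eqref{eq:low} give $\tilde w\le\cP\tilde w+CM\eps^{1+1/(4d)}$ for $|k|\ge L$. For $|k|<L$ this inequality is trivial. Lemma \ref{lem:max}, with $r=\lceil\log_5(\eps^{-1/(8d)})\rceil$, now yields
\begin{equation}\label{eq:high}
\sup_k\tilde w(k)\lesssim M\eps\Big(\eps^{1/(8d)}+\frac1{\log(1/\eps)}\Big)\lesssim\frac{M\eps}{\log(1/\eps)} .
\end{equation}
By \eqref{eq:parseval}, the second quantity in \eqref{eq:key} equals $2\lambda_k\eps^{-1}\cP z(k)$. Since $\cP z\le\sup\tilde w+\cP(w-\tilde w)$, the result follows from \eqref{eq:low} and \eqref{eq:high}.
\end{proof}

\section{Large Deviation Principles}\label{sec:ldp}

In Section \ref{sec:controlled} we identify the limits of $f^n$ under changes of measure of entropy $O(1/\eps_n)$. Both bounds of the LDP are deduced from this in Section \ref{sec:proofs}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

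In the first two parts Assumption \ref{ass:noise} holds, $f^n_0\rightharpoonup f_0$ in $L^1$, and $f^n$ is an admissible solution in case (T) or (E) on a space $(\Omega_n,\P_n)$, with associated processes $\phi^{n,R}$. By the Dunford--Pettis theorem, $\eta_R:=\sup_n\|f^n_0-T_Rf^n_0\|_{L^1}\to0$ as $R\to\infty$. We write $\|v\|$ for the $L^2_{t,x}$ norm of a control and $v^j=\<v,\mathsf e_j\>$.

\subsection{Changes of measure}\label{sec:controlled}

We say that a probability $\Q_n\ll\P_n$ \emph{has control} $v^n$ if $v^n$ is a predictable $\cH$-valued process with $\E_{\Q_n}\|v^n\|^2<\infty$, and the processes
\[
\tilde B^j_t=B^j_t-\eps_n^{-1/2}\int_0^tv^{n,j}_s\,\d s
\]
are independent $(\F_t)$-Brownian motions under $\Q_n$.

\begin{lemma}[cf.\ \cite{Leo}]\label{lem:girsanov}
If $\P_n(E)>0$, then $\Q_n=\P_n(\,\cdot\,|E)$ has a control $v^n$ with $\frac12\E_{\Q_n}\|v^n\|^2\le-\eps_n\log\P_n(E)$.
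\end{lemma}

\begin{proof}
Let $h$ be a bounded elementary predictable process with finitely many nonzero components, and let $N(h)=\sum_j\int_0^Th^j\,\d B^j$. By Jensen's inequality,
\[
1=\E_{\P_n}e^{N(h)-\|h\|^2/2}\ge\P_n(E)\exp\big(\E_{\Q_n}[N(h)-\|h\|^2/2]\big).
\]
Replacing $h$ by its multiples gives $|\E_{\Q_n}N(h)|^2\le-2\log\P_n(E)\,\E_{\Q_n}\|h\|^2$. By the Riesz theorem there is a predictable $u$ such that $\E_{\Q_n}\|u\|^2\le-2\log\P_n(E)$ and $\E_{\Q_n}N(h)=\E_{\Q_n}\int_0^T\<h,u\>\,\d t$ for all such $h$. The choice $h=\one_G\one_{(s,t]}\mathsf e_j$ with $G\in\F_s$ shows that $B^j-\int_0^\cdot u^j\,\d s$ is a $\Q_n$-martingale. Quadratic covariations are unchanged because $\Q_n\ll\P_n$, so L\'evy's theorem applies. Take $v^n=\sqrt{\eps_n}\,u$.
\end{proof}

\begin{proposition}\label{prop:controlled}
Let $\Q_n$ have controls $v^n$ with $\sup_n\E_{\Q_n}\|v^n\|^2<\infty$. Then there are events $G_n$ with $\Q_n(G_n)\to1$ and the following property. Suppose that, along some subsequence, $\omega_n\in G_n$ and $v^n(\omega_n)\rightharpoonup v$ in $L^2_t\cH$. Then, along a further subsequence, $f^n(\omega_n)$ converges in $\cX$ to a solution of \eqref{eq:skeleton} with $g=Q^{1/2}v$.
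\end{proposition}

\begin{proof}
Let $g^n=Q_n^{1/2}v^n$ and $\tilde W^n=\sum_j\sigma^n_j\tilde B^j$, so that $\sqrt{\eps_n}\,\d W^n=\sqrt{\eps_n}\,\d\tilde W^n+g^n\,\d t$. Stochastic integrals are preserved by absolutely continuous changes of measure. Hence, under $\Q_n$, the process $\phi^{n,R}$ solves the equation of Proposition \ref{prop:key} with noise $\tilde W^n$ and flux $F=(V(f^n)+g^n)\phi^{n,R}$. By \eqref{eq:adm1} and \eqref{eq:flux}, the constant $M$ may depend on $R$ but not on $n$. So, with $Z^{n,R}$ as in Lemma \ref{lem:compact}, the random variables
\[
\cE^n_{R,k}=\sup_t|\hat Z^{n,R}_t(k)|+\|Q_n^{1/2}(Z^{n,R}\nabla e_{-k})\|_{L^2_{t,x}}
\]
satisfy $\E_{\Q_n}\cE^n_{R,k}\to0$ for all $R$ and $k$. Put $\cE^n=\sum_{R,k}2^{-R-|k|}\min\{1,\cE^n_{R,k}\}$ and $\theta_n=\E_{\Q_n}\cE^n$, so that $\theta_n\to0$. Let $G_n$ be the event on which $\cE^n\le\sqrt{\theta_n}$, and on which \eqref{eq:adm1} and the initial conditions hold for all $R$. Then $\Q_n(G_n)\ge1-\sqrt{\theta_n}$.

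Evaluate all quantities at points $\omega_n$ as in the statement. Since the self-adjoint operators $Q_n^{1/2}$ converge strongly to $Q^{1/2}$, we have $g^n\rightharpoonup Q^{1/2}v$. Moreover $\cE^n_{R,k}\to0$, the norms $\|v^n\|$ are bounded, and
\[
\int_0^T|\<Z^{n,R}_t\nabla e_{-k},g^n_t\>|\,\d t\le\|v^n\|\,\cE^n_{R,k}.
\]
Thus \eqref{eq:defect} holds and Lemma \ref{lem:compact} applies.
\end{proof}

\subsection{Proofs of the upper and lower bounds}\label{sec:proofs}

\begin{proposition}\label{prop:upper}
For every closed set $A\subset\cX$, $\limsup_n\eps_n\log\P_n(f^n\in A)\le-\inf_AI_{f_0}$.
\end{proposition}

\begin{proof}
Let $c_n=-\eps_n\log\P_n(f^n\in A)$ and $c=\liminf c_n$. We may assume that $c<\infty$ and, passing to a subsequence, that $c_n\to c$. Let $\Q_n=\P_n(\,\cdot\,|f^n\in A)$. Take $v^n$ from Lemma \ref{lem:girsanov} and $G_n$ from Proposition \ref{prop:controlled}. Since $\frac12\E_{\Q_n}\|v^n\|^2\le c_n$ and $\Q_n(f^n\in A)=1$, for large $n$ there is $\omega_n\in G_n$ with
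\[
f^n(\omega_n)\in A,\qquad\tfrac12\|v^n(\omega_n)\|^2\le c_n/\Q_n(G_n).
\]
Along a subsequence $v^n(\omega_n)\rightharpoonup v$ with $\frac12\|v\|^2\le c$, and $f^n(\omega_n)$ converges to a solution $f$ of \eqref{eq:skeleton} with $g=Q^{1/2}v$. Then $f\in A$ and $I_{f_0}(f)\le c$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $v\in L^2_t\cH$, equation \eqref{eq:skeleton} with $g=Q^{1/2}v$ has a solution. If it has only one, and this solution lies in the open set $O$, then
\[
\liminf_{n\to\infty}\eps_n\log\P_n(f^n\in O)\ge-\tfrac12\|v\|^2 .
\]
\end{proposition}

\begin{proof}
Let $\d\Q_n=\exp\big(\eps_n^{-1/2}\sum_j\int_0^Tv^j\,\d B^j-\|v\|^2/(2\eps_n)\big)\,\d\P_n$. By Girsanov's theorem, $\Q_n$ has control $v$. Proposition \ref{prop:controlled} then gives existence. Suppose that the solution is unique and lies in $O$. Then $G_n\subset\{f^n\in O\}$ for large $n$, since otherwise the same proposition would produce a solution outside $O$. Hence $\Q_n(f^n\in O)\to1$.

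Under $\Q_n$, the variable $\tilde N=\sum_j\int_0^Tv^j\,\d\tilde B^j$ is a centred Gaussian, and $\d\P_n/\d\Q_n=\exp(-\eps_n^{-1/2}\tilde N-\|v\|^2/(2\eps_n))$. Therefore
\[
\P_n(f^n\in O)\ge e^{-\|v\|^2/(2\eps_n)}\,\Q_n(f^n\in O,\ \tilde N\le0)\ge\big(\tfrac12-o(1)\big)e^{-\|v\|^2/(2\eps_n)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:transport} and \ref{thm:euler}]
Corollary \ref{cor:good} and Proposition \ref{prop:upper} give the compactness of level sets and the upper bound. Proposition \ref{prop:lower} gives the lower bound whenever \eqref{eq:skeleton} has a unique solution for every $g=Q^{1/2}v$. This is so in case (T) by Lemma \ref{lem:fixed-point}. It is so in case (E) under a) or b) by Proposition \ref{prop:uniqueness}, since b) implies $g\in L^2_tH^1$.

It remains to treat case (E) under c). As $Q^\alpha$ decreases with $\alpha$, we may assume $0<\alpha<1$. Let $\xi$ solve \eqref{eq:skeleton} with $g=Q^{1/2}v$. By Proposition \ref{prop:lower}, it suffices to find $v^\tau\to v$ in $L^2_t\cH$ and $\xi^\tau\to\xi$ in $\cX$, as $\tau\to0$, such that $\xi^\tau$ is the only solution with control $Q^{1/2}v^\tau$.

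Let $\bar\xi$ be the solution with zero control. Set $\xi^\tau=\bar\xi$ on $[0,\tau]$. On $[\tau,T]$, let $\xi^\tau$ be the bounded solution of the \emph{linear} equation with drift $K*\xi+g$, started from $\bar\xi_\tau$. With $\zeta^\tau=\xi-\xi^\tau$, the path $\xi^\tau$ solves \eqref{eq:skeleton} with the control
\[
g^\tau=\one_{t>\tau}\,(g+K*\zeta^\tau)\in L^2_t\cH.
\]
It is the only solution by Proposition \ref{prop:uniqueness} b). On $[\tau,T]$ the paths $\xi$ and $\xi^\tau$ solve the same linear equation, so
\[
\sup_t\|\zeta^\tau_t\|_{L^1}\le\mu_\tau:=\sup_{t\le\tau}\|\xi_t-\bar\xi_t\|_{L^1}\to0\qquad\text{as }\tau\to0.
\]
Also $\|\zeta^\tau_t\|_{L^\infty}\lesssim t^{-1}$ uniformly in $\tau$, by Lemma \ref{lem:fixed-point} and \eqref{eq:nash}. For $1/r=1-\alpha/2$ we have $L^r\subset H^{\alpha-1}$, and interpolation gives
\[
\int_0^T\|K*\zeta^\tau_t\|_{\cH^\alpha}^2\,\d t\lesssim\int_0^T\|\zeta^\tau_t\|_{L^r}^2\,\d t\lesssim\mu_\tau^{2-\alpha}\int_0^Tt^{-\alpha}\,\d t\to0 .
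\]
Condition c) means that $q(k)\ge c|k|^{-2\alpha}\Pi_k$. Inverting $q(k)^{1/2}$ on $k^\perp$, we get $K*\zeta^\tau=Q^{1/2}u^\tau$ with $\|u^\tau\|\le c^{-1/2}\|K*\zeta^\tau\|_{L^2_t\cH^\alpha}\to0$. Thus $v^\tau=\one_{t>\tau}(v+u^\tau)$ has the required properties.

Finally, the noise \eqref{eq:model} satisfies c) for $0\le\alpha<1$ and b) for $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
By Proposition \ref{prop:renormalized}, each $\xi^n$ is admissible and $\|\xi^n_t\|_{L^2}=\|\xi_0\|_{L^2}$. Apply Theorem \ref{thm:euler} a) and Remark \ref{rem:topology}.
\end{proof}

\subsection{Noises rougher than white}\label{sec:sharp}

We use the following result.

\begin{theorem}[Moerschell and Sorella \cite{MS}]\label{thm:MS}
For every $p\in[1,2)$ there are $T_0>0$, a divergence free field $u\in L^\infty(0,T_0;L^p(\T^2))$ and a bounded initial datum for which $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$ has two distinct distributional solutions in $L^\infty_{t,x}\cap L^2_tH^1$.
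\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $\alpha<0$, we can choose $p<2$ with $L^p(\T^2)\subset H^\alpha(\T^2)$. Take $u$ from Theorem \ref{thm:MS}, and let $w\ne0$ be the difference of the two solutions, so that $w_0=0$. Replacing $(u,w)$ by $(mu,w)(m^2t,mx)$ with a large integer $m$, we may assume $T_0<T$. Shift the pair to $[T-T_0,T]$, extend it by zero to earlier times, and regard it as defined on $\T^d$. Finally, replace it by
\[
\big(u(t,x-X_t)+\dot X_t,\ w(t,x-X_t)\big),\qquad X_t=\int_0^t\!\!\int_{\T^d}(b-u)\,\d x\,\d s .
\]
The equation is preserved, and $u_t$ now has the same spatial mean as $b_t$.

Let $\bar f$ solve the linear equation with drift $u$ and datum $f_0$. Up to time $T-T_0$ we take the translated heat flow. After that time we take a bounded solution obtained by mollifying $u$, as in Lemma \ref{lem:linear}. For every $\lambda\in\R$, the path $f^\lambda=\bar f+\lambda w$ solves \eqref{eq:skeleton} with $g=u-V(f^\lambda)$. This field is integrable, divergence free and of mean zero. Moreover $V(f^\lambda)\in L^2_{t,x}$; in case (E) this follows from $\|K*P_tf_0\|_{L^2}\lesssim\|P_tf_0\|_{L^{4/3}}\lesssim t^{-1/4}$. Hence $I^\alpha_{f_0}(f^\lambda)<\infty$.

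Let $O$ be the set of $f\in\cX$ such that $|\<f_t,\varphi\>|>\|f_0\|_{L^1}\|\varphi\|_{L^\infty}$ for some $t$ and some $\varphi\in C^\infty$, where $f_0$ is the fixed datum. This set is open, and it contains $f^\lambda$ for large $\lambda$. By \eqref{eq:adm1} with $R=0$, we have $\P(f^n\in O)=0$.
\end{proof}

The paths $f^\lambda$ lie in $L^\infty_tL^2_x\cap L^2_tH^1$ if $f_0\in L^2$, and they are bounded if $f_0$ is. So the failure also occurs in the solution classes of \cite{GL}.

\subsection{Further remarks and future directions}

Assumption \ref{ass:noise} allows $Q=0$. An example is the shell noise $q_n(k)=\one_{n\le|k|\le2n}\Pi_k$, for which $\eps_n$ is of order $n^{-d}$. Our theorems then say that $n^{-d}\log\P(f^n\notin O)\to-\infty$ for every neighbourhood $O$ of the deterministic limit. This agrees with the degenerate rate function described in \cite[Remark 1.5]{GL}.

Three questions are left open. First, Theorem \ref{thm:sharp} does not exclude an LDP for $\alpha<0$ with some other rate function. Second, Proposition \ref{prop:key} uses the homogeneity of the noise, and we do not know whether it holds for inhomogeneous noises with bounded covariance. Third, in case (E) we have only the upper bound when none of a), b), c) holds, which cannot happen for the noise \eqref{eq:model}. We have also not addressed the central limit theorems of \cite{GL}, or the drifts with nonzero divergence allowed in Section 2 of that paper.

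\appendix
\section{Two Results on Admissible Solutions}\label{app}

Here $n$ is fixed and dropped from the notation. Only part i) of Assumption \ref{ass:noise} is used, and the methods are standard.

\begin{proposition}\label{prop:existence}
In both cases {\rm(T)} and {\rm(E)}, every $f_0\in L^1$ has an admissible solution. It can be chosen so that $\sup_t\|f_t\|_{L^p}\le\|f_0\|_{L^p}$ almost surely, for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
Let $W^{(m)}$ be the part of $W$ with frequencies $|k|\le m$, and let $A_m=\frac\eps2\sum_{|k|\le m}q(k)$, so that $A_m\to I_d$. In case (T), let $V^m$ be smooth divergence free fields converging to $b$ in $L^2_{t,x}$. In case (E), let $V^m_t=\rho_{1/m}*K*f^m_{\lfloor mt\rfloor/m}$. Define $f^m_t=f_0\circ X_t^{-1}$, where
\[
\d X_t=V^m_t(X_t)\,\d t+\sqrt\eps\circ\d W^{(m)}_t(X_t),\qquad X_0={\rm id}.
\]
On each interval $[i/m,(i+1)/m)$ the drift is smooth and $\F_{i/m}$-measurable. So $X$ is defined inductively as a flow of measure preserving diffeomorphisms \cite{Kun}. The processes $\phi^{m,R}=T_Rf^m$ satisfy \eqref{eq:adm1}. It\^o's formula for $\int T_Rf_0(x)\varphi(X_t(x))\,\d x$ shows that they satisfy \eqref{eq:adm2} with $V^m$, $W^{(m)}$ and $A_m:\nabla^2$ in place of $V(f)$, $W$ and $\Delta$.

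The Burkholder--Davis--Gundy inequality gives $\E|\hat\phi^{m,R}_t(k)-\hat\phi^{m,R}_s(k)|^4\le C_{k,R}|t-s|^2$, uniformly in $m$. As $|\phi^{m,R}|\le R$, the laws of $\phi^{m,R}$ are tight in $\cX$ for each $R$. By Skorokhod's theorem we may assume that, along a subsequence and on a new space, all the $\phi^{m,R}$ and all the driving Brownian motions converge almost surely. The limits of the latter are Brownian motions for the filtration generated by all the limits. As in Lemma \ref{lem:compact}, $f^m\to f$ in $\cX$ and $V^m\to V(f)$ in $L^1_{t,x}$. The bounds \eqref{eq:adm1} and the $L^p$ bounds pass to the limit by lower semicontinuity. The drift terms in \eqref{eq:adm2} converge. Since $\sum_j\|\sigma_j\|_{L^2}^2<\infty$, the stochastic integrands converge in $L^2(0,T;\ell^2)$ by dominated convergence. When the integrands and the Brownian motions converge in this way, the It\^o integrals converge in probability \cite[Lemma 2.1]{DGT}. This gives \eqref{eq:adm2}.
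\end{proof}

\begin{proposition}\label{prop:renormalized}
In case {\rm(E)}, suppose that $q$ has finite support and $\xi_0\in L^2$. Then every weak solution $\xi$ in the sense of Corollary \ref{cor:L2} is admissible, with $\phi^R=T_R\xi$. Moreover, almost surely, $\|\xi_t\|_{L^2}=\|\xi_0\|_{L^2}$ for all $t$.
\end{proposition}

\begin{proof}
Let $u=K*\xi\in L^\infty_tH^1$, $\xi^\delta=\rho_\delta*\xi$ and $L_j=\sqrt\eps\,\sigma_j\cdot\nabla$. Only finitely many $L_j$ are nonzero. Define
\[
r=\rho_\delta*(u\cdot\nabla\xi)-u\cdot\nabla\xi^\delta,\qquad r_j=\rho_\delta*(L_j\xi)-L_j\xi^\delta .
\]
By the commutator lemma \cite[Lemma II.1]{DL}, such a commutator between an $L^2$ function and a field in $H^1$, respectively in $W^{1,\infty}$, tends to zero in $L^1$, respectively in $L^2$, and is bounded by the product of the norms. Thus, almost surely, $r\to0$ in $L^1_{t,x}$ and $r_j\to0$ in $L^2_{t,x}$ as $\delta\to0$.

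Let $\beta\in C^2(\R)$ have bounded first and second derivatives. Since $\sum_j(L_j\xi^\delta)^2=2|\nabla\xi^\delta|^2$, It\^o's formula gives
\begin{align*}
&\d\beta(\xi^\delta)+(u\cdot\nabla-\Delta)\beta(\xi^\delta)\,\d t+\sum_jL_j\beta(\xi^\delta)\,\d B^j\\
&\qquad=\Big(J\cdot\nabla\beta'(\xi^\delta)-\beta'(\xi^\delta)\,r+\frac12\beta''(\xi^\delta)\sum_jr_j^2\Big)\,\d t-\sum_j\beta'(\xi^\delta)\,r_j\,\d B^j,
\end{align*}
where $J=\sqrt\eps\sum_j\sigma_jr_j\to0$ in $L^2_{t,x}$. In terms of the covariance function $C$ of Section \ref{sec:noise}, $J=\eps\,[(C-C(0))\nabla\rho_\delta]*\xi$. Since $C$ is divergence free,
\[
\nabla\cdot J=\Gamma_\delta*\xi,\qquad\Gamma_\delta=\eps\,(C-C(0)):\nabla^2\rho_\delta .
\]
Only the symmetric part of $C$ enters here. It is smooth and even, so it differs from $C(0)$ by $O(|x|^2)$. Hence $\Gamma_\delta$ is bounded in $L^1$. It is supported in the ball of radius $\delta$, and it has integral zero because it is a divergence. It follows that $\nabla\cdot J\to0$ in $L^2_{t,x}$.

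Test the identity with $\varphi$ and integrate by parts in the term containing $J$. The right-hand side tends to zero in probability, uniformly in time. So $\phi=\beta(\xi)$ satisfies \eqref{eq:adm2}, and by uniform approximation this holds for every Lipschitz $\beta$. We take $\beta=T_R$ for $\phi^R$. The choice $\beta(x)=(|x|-R)_+$ with $\varphi=1$ shows that $\|\xi_t-T_R\xi_t\|_{L^1}$ is constant in time. This holds almost surely for all rational $R\ge0$, hence for all $R\ge0$, and gives \eqref{eq:adm1}. Integrating over $R\in(0,\infty)$ gives the conservation of the $L^2$ norm.
\end{proof}

\end{document}
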